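\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Redemption Without Convexity:\\ Efficient Star-Quasiconvex Polynomial Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
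\maketitle

\begin{abstract}
The ellipsoid method can optimize over an unbounded polyhedron only once it is known how far from the origin to look. Slot, Steurer and Wiedmer proved such a solution bound for polynomials that are convex on all of $\R^n$: if the infimum is finite, then some minimizer has singly exponential norm.

We show that convexity is not needed. It suffices that the objective is nondecreasing along the feasible segments leaving one (unknown) point. This covers polynomials of any degree that are convex, quasiconvex or star-convex merely on the feasible region. We obtain a randomized polynomial-time algorithm for approximate minimization over the whole class, and deterministic ones for these three subclasses and for every fixed degree. If monotone segments are replaced by monotone paths with a single bend, minimizers can be doubly exponential.

We also determine the size of the solutions. For $n$ variables, fixed degree $d\ge4$ and $\tau$-bit data, our bound $2^{O(n^2\tau)}$ is optimal. For growing degree, the optimal bound is $2^{\Theta(nd\tau)}$ under global convexity and $2^{\Theta(n^2d\tau)}$ under convexity on the feasible region.

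The proof traps the minimizer near a chain of rational subspaces on which the degree of the objective decreases. Minkowski's second theorem keeps the bit size of these subspaces under control.
\end{abstract}

\tableofcontents

\section{Introduction}

An optimization problem has an \emph{effective solution bound} if, whenever it has an optimal solution, it has one whose norm is at most exponential in a polynomial of the input size. Such a bound supplies the initial ball for the ellipsoid method~\cite{GLS}. For linear and quadratic programs it comes from Cramer's rule. In higher degree the optimality conditions are nonlinear, and repeated squaring produces polynomials whose minimizers are all doubly exponential.

Slot, Steurer and Wiedmer~\cite{SSW} showed that convexity rules this out. If a rational polynomial $f$ is convex on $\R^n$ and bounded from below on a nonempty rational polyhedron $P$, then it has a minimizer on $P$ of singly exponential norm, and it can be approximately minimized in polynomial time.

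Their hypothesis excludes many programs that one would expect to be easy. No cubic is convex on $\R^n$, although $\sum_i x_i^3$ is convex on the nonnegative orthant. On the same orthant, $-x_1\cdots x_n$ is quasiconvex but not convex. The polynomial $x^2y^2+x^2+y^2$ is not even quasiconvex, yet each of its gradients tells us on which side the minimizer lies. We prove that this last property alone implies an effective solution bound and an efficient algorithm.

\subsection{Minimizers of star-quasiconvex polynomials}

We call $x^*\in P$ a \emph{center} of $f$ on $P$ if
\begin{equation}\label{eq:center}
 \ip{\nabla f(z)}{z-x^*}\ge0\qquad(\forall z\in P).
\end{equation}
Equivalently, $f$ is nondecreasing along the segment from $x^*$ to any point of $P$. In particular, a center is a minimizer. If a center exists, $f$ is \emph{star-quasiconvex} on $P$. Condition~\eqref{eq:center} says exactly that no gradient cut at a feasible point ever discards $x^*$. Two important cases are the following.
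\begin{itemize}
\item $f$ is \emph{quasiconvex on $P$} if all sets $\{x\in P:f(x)\le t\}$ are convex. Then every minimizer is a center.
\item $f$ is \emph{star-convex on $P$} if some minimizer $x^*$ satisfies $f(z)-f(x^*)\le\ip{\nabla f(z)}{z-x^*}$ for all $z\in P$.
\end{itemize}

\paragraph{Degree instead of curvature.}
The proof in~\cite{SSW} turns a positive definite Hessian at one point into a strongly convex quadratic lower bound. This uses that the Hessian is positive semidefinite everywhere. A star-quasiconvex polynomial may have an indefinite Hessian and critical points that are not minimizers. We work instead with the leading forms of $f$ along subspaces. The main observation is that a very distant center forces these forms to be almost invariant in its direction.

\subsection{Main contributions}

Throughout, $f\in\Z[x_1,\dots,x_n]$ has degree at most $d$, where $d\ge2$, and $P=\{Ax\le b\}$ is nonempty with $A,b$ integral. The integer $\tau\ge\log_2(nd)$ is such that all coefficients of $f$, $A$ and $b$ are at most $2^\tau$ in absolute value. Constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. As in~\cite{SSW}, the input lists the nonzero coefficients of $f$ in binary and its exponents in unary. Rational inputs are covered by clearing denominators, after which $n,d,\tau$ are polynomial in the input size.

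\begin{theorem}\label{thm:main}
If $f$ is star-quasiconvex on $P$, then it has a center, and hence a minimizer, $x^*$ with
\begin{equation}\label{eq:main}
 \log\|x^*\|\le O\big(n^2d^3\tau\cdot\min\{nd,\ d!\}\big).
\end{equation}
If $f$ is quasiconvex on $P$, then it is either unbounded from below on $P$ or has such a center.
\end{theorem}

The first term in the minimum makes the bound polynomial for arbitrary degree. The second gives $O(n^2\tau)$ for fixed degree.

\begin{corollary}\label{cor:alg}
Let $f$ be star-quasiconvex on $P$, and let $0<\eps\le1$. A randomized algorithm, running in time polynomial in the input size and $\log(1/\eps)$, outputs with probability at least $3/4$ a point $\tilde x\in P$ with $f(\tilde x)\le\min_Pf+\eps$. The algorithm can be made deterministic if
\begin{enumerate}
\item[(i)] $f$ is quasiconvex on $P$, or
\item[(ii)] $f$ is star-convex on $P$, or
\item[(iii)] $d$ is fixed, or more generally $f$ is given by all of its $\binom{n+d}{d}$ coefficients.
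\end{enumerate}
For any $f$ that is quasiconvex on $P$, one can also decide in deterministic polynomial time whether $f$ is bounded from below on $P$.
\end{corollary}

For convex objectives, we find the right order of the bound in all three parameters. Part (a) is the setting of~\cite{SSW}, where the polynomial is left unspecified.

\begin{theorem}\label{thm:sharp}
Let $f$ be bounded from below on $P$.
\begin{enumerate}
\item[(a)] If $f$ is convex on $\R^n$, then some minimizer has $\log\|x^*\|\le O(nd\tau)$.
\item[(b)] If $f$ is convex on $P$, then some minimizer has $\log\|x^*\|\le O(n^2d\tau)$.
\end{enumerate}
Up to the constant, (a) is optimal for all $n\ge2$, $d\ge8$, and (b) for all $n\ge4$, $d\ge4$. In particular, Theorem~\ref{thm:main} is optimal in $n$ and $\tau$ for every fixed $d\ge4$.
\end{theorem}

Theorem~\ref{thm:main} rests on a structure theorem, which locates the centers relative to the subspace
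\[
 \I=\{v\in\R^n:\ip{\nabla f(z)}{v}=0\text{ for all }z\in P\}.
\]

\begin{theorem}\label{thm:structure}
Let $x^*$ be any center of $f$ on $P$, and let $R=\max\{1,\|x^*\|\}$. Then
\[
 \dist(x^*,\I)\le\min\Big\{2^{O(n^3d^4\tau)}R^{1/2},\ \ 2^{O(n^2d^3\tau)}R^{1-1/(2\cdot d!)}\Big\}.
\]
\end{theorem}

A center can be moved along $\I$ until its norm is comparable to its distance from $\I$. Since both exponents of $R$ are below one, this bounds $R$.

\subsection{The landscape of solution bounds}

Table~\ref{tab} summarizes the results. Its last row shows how little room there is to weaken our hypothesis. Example~\ref{ex:bend} is a sextic that is convex in each of two blocks of variables, and that is nonincreasing from any feasible point to a minimizer along a path of \emph{two} segments. Even its approximate minimizers are doubly exponential. The unary encoding of the exponents is necessary as well (Example~\ref{ex:global}).

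\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
\textbf{objective} & \textbf{worst-case $\log\|x^*\|$} & \textbf{approximate minimization}\\
\midrule
convex on $\R^n$ & $\Theta(nd\tau)$ (polynomial by~\cite{SSW}) & polynomial time~\cite{SSW}\\
convex on $P$ & $\Theta(n^2d\tau)$ & polynomial time\\
quasiconvex or star-convex on $P$ & polynomial; $\Theta(n^2\tau)$ for fixed $d$ & polynomial time\\
star-quasiconvex on $P$ & polynomial; $\Theta(n^2\tau)$ for fixed $d$ & randomized polynomial time\\
monotone paths with one bend & $2^{\Omega(n)}$ & exponential output size\\
\bottomrule
\end{tabular}
\caption{Size of a smallest minimizer $x^*$ for $d\ge8$. Entries without a citation are proved here.}\label{tab}
\end{table}

We leave two questions open. When $d$ grows, we do not know whether~\eqref{eq:main} can be improved to $O(n^2d\tau)$. We also do not know whether randomness can be avoided in Corollary~\ref{cor:alg} outside cases (i)--(iii).

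\subsection{Related work}

\paragraph{Convex polynomial programming.}
The closest work is~\cite{SSW}. We borrow from it the plan of bounding a minimizer modulo a subspace and then lifting it to a short feasible point. Its quadratic lower bound comes from a lemma of Ahmadi, Chaudhry and Zhang~\cite{ACZ}. We use a variant of that lemma for Theorem~\ref{thm:sharp}, but not for Theorem~\ref{thm:main}.

\paragraph{Frank--Wolfe theorems.}
Belousov and Klatte~\cite{BK} proved that convex polynomial programs attain finite infima. Mart\'inez-Legaz, Noll and Sosa~\cite[Theorem~1]{MNS} proved attainment for polynomials with a nonempty convex sublevel set on $P$, so the attainment part of Theorem~\ref{thm:main} is known. Lee, Li and Pham~\cite{LLP} recently proved attainment for quadratic objectives with one convex polynomial constraint. Like us, they use directions of low degree and a Markov inequality. These results give no bounds on the size of solutions.

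\paragraph{The Minty condition.}
Condition~\eqref{eq:center} is the Minty variational inequality for $\nabla f$. Crespi, Ginchev and Rocca~\cite{CGR} related it to monotonicity along rays; see~\cite{KL} for recent work on star-quasiconvexity. Cutting-plane algorithms are known for star-convex functions, by Lee and Valiant~\cite{LV}, and under the Minty condition, by Anagnostides, Farina, Sandholm and Zhang~\cite{AFSZ}. Both require a radius as input. The latter finds approximate stationary points, which in our class need not be close to optimal. Our algorithm shares with these works the idea of obtaining cuts from points near the center of the ellipsoid.

\section{Technical overview}

\subsection{Structure theorem for star-quasiconvex polynomials}

Suppose that a center $x^*$ of huge norm $R$ is close to a rational subspace $L$ on whose translates $f$ has degree $k\ge1$. Initially $L=\R^n$. We find a subspace $L'\subseteq L$ that is still close to $x^*$ and has smaller degree. After at most $d$ rounds the degree is zero, and the subspace lies in $\I$.

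\paragraph{The leading form is almost invariant.}
As $f$ is monotone between $x^*$ and $z$, Markov's inequality complements~\eqref{eq:center} with an upper bound:
\begin{equation}\label{eq:sandwich}
 0\le\ip{\nabla f(z)}{z-x^*}\le d^2\big(f(z)-f(x^*)\big)\qquad(\forall z\in P).
\end{equation}
We have no bound on $f(x^*)$, but it drops out when we compare leading coefficients along a ray. It follows that the derivative along $x^*$ of the leading form is at most of order $\sqrt R$, rather than $R$, on the recession cone. Since the form is nonnegative there, it stays bounded on a long tube in roughly the direction of $x^*$.

\paragraph{Bit complexity.}
The natural choice for $L'$ is the kernel of the leading form. However, taking a kernel can multiply the bit size by a polynomial factor, which we cannot afford $d$ times. We therefore \emph{enlarge} the kernel by the integer points in a thinner copy of the tube. On these points the associated multilinear form takes integer values smaller than one in absolute value, so it vanishes. This is in the spirit of the simplex lemma of Diophantine approximation; compare~\cite{KS}. Minkowski's second theorem then shows both that $x^*$ is close to $L'$ and that the bit size grows only additively.

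\subsection{Applications in polynomial programming}

Given the solution bound, gradient cuts keep a center inside the ellipsoid. They need not keep any other near-optimal point, so the usual volume argument does not apply. We cut only with gradients that are large relative to the current ellipsoid. Such cuts can be relaxed to shallow cuts that preserve a neighborhood of the center. If no such gradient is found, polynomial interpolation shows that the midpoint of the ellipsoid is nearly optimal.

\section{Preliminaries}

\subsection{Notation}

Norms are Euclidean unless indicated otherwise. We write $K=\{w:Aw\le0\}$ for the recession cone of $P$, and $\nabla^kf(u)$ for the $k$-th derivative at $u$, viewed as a symmetric $k$-linear form. Constant polynomials have degree zero.

We use \emph{Markov's inequality}~\cite{BE} in the following form. If a univariate polynomial $p$ of degree at most $d$ maps $[0,t]$ into an interval of length $\omega$, then $|p'|\le d^2\omega/t$ on $[0,t]$. For $p(s)=f(x^*+s(z-x^*))$ and $t=1$, this gives~\eqref{eq:sandwich}.

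\subsection{Lattices and polyhedra}

The \emph{height} $H(L)\ge1$ of a rational subspace $L$ is the covolume of the lattice $L\cap\Z^n$ in $L$, with $H(\{0\})=1$. We need two standard facts~\cite{Cassels}.
\begin{itemize}
\item If $L'\subseteq L$ are rational, the orthogonal projection of $L\cap\Z^n$ onto $L\cap(L')^\perp$ is a lattice of covolume $H(L)/H(L')$.
\item (Minkowski's second theorem.) In a Euclidean lattice of rank $r$, independent vectors attaining the successive minima have product of norms at most $r^{r/2}$ times the covolume.
\end{itemize}
Integer points outside $a^\perp$ have distance at least $1/\|a\|$ from it, for $a\in\Z^n\setminus\{0\}$. Hence the first fact gives
\begin{equation}\label{eq:cut}
 H(L\cap a^\perp)\le\|a\|\,H(L).
\end{equation}
By the second, $L$ has a basis of integer vectors of norm at most $n^{n/2}H(L)$.

The next lemma is Hoffman's bound~\cite{Hoffman} with an explicit constant. The constant does not depend on the number of rows or on the right-hand side.

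\begin{lemma}\label{lem:hoffman}
Let $L\subseteq\R^n$ be a rational subspace, $B$ an integer matrix with entries at most $\beta\ge1$ in absolute value, and $c$ a real vector. If $X=\{x\in L:Bx\le c\}$ is nonempty, then
\[
 \dist(x,X)\le H(L)\,(n\beta)^n\,\|(Bx-c)_+\|_\infty\qquad(\forall x\in L).
\]
\end{lemma}

\begin{proof}
Let $x\notin X$, and let $x'$ be the nearest point of $X$. By the optimality conditions and Carath\'eodory's theorem, $x-x'=C^\top\lambda$ with $\lambda\ge0$, where the rows of $C$ are linearly independent projections onto $L$ of rows of $B$ that are active at $x'$.

Complete the rows of $C$ to a basis of $L$ using projections of standard unit vectors. This basis has integer inner products with $L\cap\Z^n$, so it spans a parallelepiped of volume at least $1/H(L)$. The added vectors have norm at most one. Hence the product of the singular values of $C$ is at least $1/H(L)$. Each of them is at most $n\beta$, so $\|\lambda\|\le H(L)(n\beta)^{n-1}\|x-x'\|$. Finally,
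\[
 \|x-x'\|^2=\ip{\lambda}{C(x-x')}\le\|\lambda\|\sqrt n\,\|(Bx-c)_+\|_\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:grid}
Let $r=\dim P$. There are an integer $D\ge1$, a vector $p\in\Z^n$ and a matrix $B\in\Z^{n\times r}$, with all entries bounded by $2^{O(n\tau)}$, such that $\pi(y)=(p+By)/D$ maps $\R^r$ onto $\aff(P)$ and $[0,d]^r$ into $P$.
\end{lemma}

\begin{proof}
By Cramer's rule, a minimal face of $P$ contains a point $p_0/D_0$ with $p_0,D_0$ integral and bounded by $2^{O(n\tau)}$. The cone of feasible directions there is generated by integer vectors with the same bound~\cite[Chapter~10]{Schrijver}. Take $r$ independent generators as the columns of $B$. Inactive constraints have slack at least $1/D_0$. So a multiple $D=2^{O(n\tau)}$ of $D_0$ works, with $p=(D/D_0)p_0$.
\end{proof}

We fix the grid $G=\pi(\{0,\dots,d\}^r)\subseteq P$. A polynomial of degree at most $d$ that vanishes on $G$ vanishes on $P$. In particular,
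\begin{equation}\label{eq:I}
 \I=\{v:\ip{\nabla f(u)}{v}=0\text{ for all }u\in G\}.
\end{equation}
For $u\in G$ and $1\le k\le d$, the form
\[
 M_u^k=D^d\,\nabla^kf(u)
\]
has integer coefficients. As $f$ has at most $(n+1)^d$ monomials, we can fix $\mu=2^{O(nd\tau)}$, with $\mu\ge n2^\tau$, such that $|M_u^k(v_1,\dots,v_k)|\le\mu\|v_1\|\cdots\|v_k\|$ for all these forms.

\subsection{The ellipsoid method}

For $Q\succ0$, write $\|g\|_Q=\sqrt{g^\top Qg}$ and $E(Q,c)=\{x:(x-c)^\top Q^{-1}(x-c)\le1\}$.

\begin{proposition}[Shallow cuts, {\cite[Section~3.3]{GLS}}]\label{prop:GLS}
Let $n\ge2$ and $0<\omega<1$, and let $Z\subseteq\R^n$ be a closed convex set within distance $\Lambda$ of the origin. Suppose that an oracle, given a rational ellipsoid $E(Q,c)$, either stops or returns a rational $g\ne0$ with
\[
 \ip{g}{x-c}\le\|g\|_Q/(n+1)\qquad(\forall x\in Z).
\]
There is an algorithm that queries only ellipsoids containing $Z$, and runs until the oracle stops or it has found an ellipsoid of volume at most $\omega$ containing $Z$. It runs in oracle-polynomial time and makes $\poly(n,\log\Lambda,\log(1/\omega))$ queries.
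\end{proposition}

\section{Structure theorem for star-quasiconvex polynomials}

Fix a center $x^*$, and let $R=\max\{1,\|x^*\|\}$. For a rational subspace $L$, define
\[
 k(L)=\max_{u\in G}\ \deg\big(f|_{u+L}\big),\qquad \Delta(L)=\sqrt R+\dist(x^*,L)\le2R.
\]
Call $L$ \emph{admissible} if $H(L)\le(2n^{n/2}\mu)^{n-\dim L}$. Every admissible subspace has height $2^{O(n^2d\tau)}$.

\begin{proposition}\label{prop:step}
Let $L$ be admissible with $k=k(L)\ge1$. There is an admissible $L'\subseteq L$ with $k(L')<k$ such that
\begin{align}
 \Delta(L')&\le2^{O(n^3d^3\tau)}\,\Delta(L),\label{eq:linear}\\
 \Delta(L')/R&\le2^{O(n^2d^2\tau)}\,\big(\Delta(L)/R\big)^{1/k}.\label{eq:holder}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The space $\R^n$ is admissible, with $k(\R^n)\le d$ and $\Delta(\R^n)=\sqrt R$. After at most $d$ applications of Proposition~\ref{prop:step}, we reach $L$ with $k(L)=0$. Then $L\subseteq\I$ by~\eqref{eq:I}, so $\dist(x^*,\I)\le\Delta(L)$. Iterating~\eqref{eq:linear} gives the first bound. The degrees that occur are distinct, so their product is at most $d!$. Iterating~\eqref{eq:holder} therefore gives the second bound.
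\end{proof}

We prove Proposition~\ref{prop:step} using three lemmas.

\subsection{Leading forms are almost invariant}

\begin{lemma}\label{lem:ray}
Let $u\in G$, $w\in K$ and $1\le k\le d$. If $t\mapsto f(u+tw)$ has degree at most $k$, then
\[
 M_u^k(x^*,w,\dots,w)\le2^{O(nd\tau)}\sqrt R\,\|w\|^{k-1}.
\]
\end{lemma}

\begin{proof}
By homogeneity, it suffices to prove the bound $2^{O(nd\tau)}\sqrt R$ for $\|w\|\le1$. Write
\[
 \varphi(t)=f(u+tw)=\sum_j\varphi_jt^j,\qquad h(t)=\ip{\nabla f(u+tw)}{u+tw-x^*}=\sum_jh_jt^j.
\]
Taylor's formula gives
\begin{equation}\label{eq:hj}
 h_j=j\varphi_j+\frac1{j!}\nabla^{j+1}f(u)(u-x^*,w,\dots,w).
\end{equation}
Thus $|\varphi_j|\le\beta$ and $|h_j|\le\beta R$ for some $\beta=2^{O(nd\tau)}$.

By~\eqref{eq:sandwich}, $0\le h(t)\le d^2(\varphi(t)-f(x^*))$ for all $t\ge0$. Letting $t\to\infty$, we find that $\deg h\le k$ and, since $k\ge1$, that $h_k\le d^2\varphi_k\le d^2\beta$. This last bound does not involve $R$. At $t=\sqrt R\ge1$ we now get
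\[
 0\le t^{1-k}h(t)\le d^2\beta t+h_{k-1}+d\beta R/t=h_{k-1}+(d^2+d)\beta\sqrt R.
\]
Substitute~\eqref{eq:hj} with $j=k-1$ and multiply by $(k-1)!\,D^d$. The terms of $h_{k-1}$ that do not involve $x^*$ are bounded by $2^{O(nd\tau)}$, and the claim follows.
\end{proof}

Lemma~\ref{lem:ray} is one-sided and concerns only directions in $K$. The next lemma removes both restrictions.

\begin{lemma}\label{lem:tube}
There is $C=2^{O(n^2d^2\tau)}$, $C\ge1$, with the following property. Let $L$ be admissible and spanned by $K\cap L$, with $k=k(L)\ge1$. Suppose that $y\in K\cap L$ and $\delta>0$ satisfy
\begin{equation}\label{eq:onesided}
 M_u^k(y,w,\dots,w)\le\delta\|w\|^{k-1}\qquad(\forall u\in G,\ w\in K\cap L).
\end{equation}
Set $\rho(y)=\max\{\delta,(\delta\|y\|^{k-1})^{1/k}\}$. Then $|M_u^k(v_1,\dots,v_k)|\le C$ for all $u\in G$, whenever each $v_i$ either equals $y/\rho(y)$ or lies in the unit ball of $L$.
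\end{lemma}

\begin{proof}
Consider the inequalities $\ip{a}{w}\le-d\|a\|$, where $a$ ranges over the rows of $A$ that are not orthogonal to $L$. They have a solution in $L$, because $K\cap L$ has nonempty interior in $L$. By Lemma~\ref{lem:hoffman} at the origin, there is a solution $w_0\in L$ with $W:=\|w_0\|+d\le2^{O(n^2d\tau)}$. The ball in $L$ of radius $d$ around $w_0$ lies in $K$.

Fix $u\in G$, and write $F(w)=M_u^k(w,\dots,w)$ and $\rho=\rho(y)$. For $w\in K\cap L$, the polynomial $f(u+tw)$ has degree at most $k$ and is bounded from below for $t\ge0$. Hence $F\ge0$ on $K\cap L$. For $w$ in the ball above and $0\le s\le d$, inequality~\eqref{eq:onesided} gives
\[
 \frac{\mathrm d}{\mathrm ds}F(w+sy/\rho)\le\frac{k\delta}{\rho}\Big(W+\frac{d\|y\|}{\rho}\Big)^{k-1}\le k(W+d)^{k-1},
\]
where we used $\delta\le\rho$ and $\delta\|y\|^{k-1}\le\rho^k$. Therefore
\[
 0\le F(w+sy/\rho)\le\mu W^k+d^2(W+d)^{k-1}\le2^{O(n^2d^2\tau)}.
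\]
This bounds every term on the right of the polarization identity
\[
 k!\,M_u^k(v_1,\dots,v_k)=\sum_{S\subseteq\{1,\dots,k\}}(-1)^{k-|S|}\,F\Big(w_0+\sum_{i\in S}v_i\Big).\qedhere
\]
\end{proof}

\subsection{Integer points in a tube}

\begin{lemma}\label{lem:lattice}
Let $N\subseteq L$ be rational subspaces, $\hat y\in L$ and $\eta>0$. Let $L'$ be the span of the integer points in
\[
 \mathcal T=\{x+\eta v+\sigma\hat y:\ x\in N,\ v\in L,\ \sigma\in\R,\ \|v\|^2+\sigma^2\le1\}.
\]
Then $N\subseteq L'$. If $s=\dim L-\dim L'\ge1$, then
\[
 H(L')\,\eta^{s-1}\max\{\eta,\ \dist(\hat y,L')\}\le n^{n/2}H(L).
\]
\end{lemma}

\begin{proof}
The subspace $N\subseteq\mathcal T$ is spanned by its integer points, so $N\subseteq L'$. Let $\Gamma$ and $\mathcal E$ be the projections of $L\cap\Z^n$ and $\mathcal T$ onto $V=L\cap N^\perp$, and let $r=\dim V$. The ellipsoid $\mathcal E$ is the unit ball of a Euclidean norm $|\cdot|$ on $V$.

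Let $\gamma_1,\dots,\gamma_r$ attain the successive minima of $\Gamma$ in this norm. Since $\Gamma\cap\mathcal E$ spans $L'\cap V$, the first $r-s$ of them span $L'\cap V$, and the others have $|\gamma_i|>1$. With covolumes measured in $|\cdot|$,
\[
 \mathrm{covol}(\Gamma\cap L')\le\prod_{i\le r-s}|\gamma_i|\le\prod_{i\le r}|\gamma_i|\le n^{n/2}\,\mathrm{covol}(\Gamma).
\]
So $\Gamma/(\Gamma\cap L')$ has covolume at least $n^{-n/2}$ in the quotient norm.

Identify the quotient space with $L\cap(L')^\perp$ by orthogonal projection. There the quotient lattice has standard covolume $H(L)/H(L')$. The unit ball of the quotient norm is the projection of $\mathcal T$. It has $s-1$ semi-axes of length $\eta$ and one of length $\sqrt{\eta^2+\dist(\hat y,L')^2}$. Hence
\[
 H(L)/H(L')\ge n^{-n/2}\,\eta^{s-1}\sqrt{\eta^2+\dist(\hat y,L')^2}.\qedhere
\]
\end{proof}

\subsection{Reducing the degree: Proof of Proposition~\ref{prop:step}}

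\begin{proof}
Write $\Delta=\Delta(L)$. Since $\Delta\le2R$, we have $\Delta\le2R(\Delta/R)^{1/k}$.

\emph{Moving into the recession cone.} Let $y$ be the point of the cone $K\cap L$ nearest to $x^*$, so that $\|y\|\le R$. The projection of $x^*$ onto $L$ violates the inequalities $Aw\le0$ by at most $2^{O(\tau)}\Delta$. Lemma~\ref{lem:hoffman} gives
\begin{equation}\label{eq:y}
 \|x^*-y\|\le2^{O(n^2d\tau)}\Delta.
\end{equation}
The span $L_0$ of $K\cap L$ is the intersection of $L$ with $\dim L-\dim L_0$ hyperplanes $a^\perp$, where the $a$ are rows of $A$. By~\eqref{eq:cut} it is admissible. If $k(L_0)<k$, then $L'=L_0$ works by~\eqref{eq:y}. Otherwise we replace $L$ by $L_0$, keeping $y$ and $\Delta$. Lemma~\ref{lem:ray} and~\eqref{eq:y} then show that~\eqref{eq:onesided} holds with $\delta=2^{O(n^2d\tau)}\Delta$.

\emph{The subspace $L'$.} Consider the rational subspace
\[
 N=\{v\in L:M_u^k(v,v_2,\dots,v_k)=0\text{ for all }u\in G\text{ and }v_2,\dots,v_k\in L\}.
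\]
Define $\mathcal T$ and $L'$ as in Lemma~\ref{lem:lattice}, with
\[
 \eta=\frac1{2\mu},\qquad \hat y=\frac{y}{2^{k+1}C\rho(y)}.
\]
Let $z_1,\dots,z_k$ be integer points of $\mathcal T$, and expand $M_u^k(z_1,\dots,z_k)$ by multilinearity. Components in $N$ contribute nothing. The term without $\hat y$ is at most $\mu\eta^k\le1/2$ in absolute value. Each of the other $2^k-1$ terms is at most $2^{-k-1}$ in absolute value, by Lemma~\ref{lem:tube}. So the integer $M_u^k(z_1,\dots,z_k)$ is zero.

Hence every $M_u^k$ vanishes on $L'$, which means that $k(L')<k$. In particular, $L'\ne L$. Lemma~\ref{lem:lattice} gives $H(L')\le n^{n/2}(2\mu)^sH(L)$ with $s=\dim L-\dim L'\ge1$, so $L'$ is admissible.

\emph{Proof of~\eqref{eq:holder}.} As $H(L')\ge1$, Lemma~\ref{lem:lattice} also gives $\dist(\hat y,L')\le2^{O(n^2d\tau)}$. Using $\|y\|\le R$, we obtain
\[
 \dist(y,L')\le2^{O(n^2d^2\tau)}\rho(y)\le2^{O(n^2d^2\tau)}R(\Delta/R)^{1/k}.
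\]
Together with~\eqref{eq:y}, this proves~\eqref{eq:holder}.

\emph{Proof of~\eqref{eq:linear}.} Choose a basis of $L$ consisting of integer vectors $g_i$ of norm $2^{O(n^2d\tau)}$. The linear forms $\ell=M_u^k(\,\cdot\,,g_{i_2},\dots,g_{i_k})$, for $u\in G$, have integer coefficients bounded by $2^{O(n^2d^2\tau)}$. Their common kernel in $L$ is $N$. Apply Lemma~\ref{lem:hoffman} at the origin to
\[
 \{v\in L:\ Av\le0,\ \ \ell(v)=\ell(y)\text{ for all }\ell\}.
\]
We obtain $y'\in K\cap L$ with $y'-y\in N$ and $\|y'\|\le2^{O(n^3d^2\tau)}\max_\ell|\ell(y')|$.

Since $y'-y\in N$, the vector $y'$ satisfies~\eqref{eq:onesided} with the same $\delta$. By Lemma~\ref{lem:tube}, $|\ell(y')|\le2^{O(n^2d^2\tau)}\rho(y')$. So for some $C'=2^{O(n^3d^2\tau)}$, $C'\ge1$,
\[
 \|y'\|\le C'\max\big\{\delta,\ (\delta\|y'\|^{k-1})^{1/k}\big\}.
\]
This forces $\|y'\|\le(C')^k\delta$. As $N\subseteq L'$, we get $\dist(y,L')\le\|y'\|\le2^{O(n^3d^3\tau)}\Delta$. Together with~\eqref{eq:y}, this proves~\eqref{eq:linear}.
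\end{proof}

\section{Applications in polynomial programming}

We deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:alg} from the structure theorem and the following three statements, which are proved afterwards.

\begin{lemma}\label{lem:lift}
For every $x\in P$ there is $x'\in P\cap(x+\I)$ with $f(x')=f(x)$ and
\[
 \|x'\|\le2^{O(n^2d\tau)}\Big(1+\max_{u\in G}|\ip{\nabla f(u)}{x'}|\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:unbounded}
Suppose that $f$ is quasiconvex on $P$ and has no minimizer on $P$. Then there are $u\in G$ and a unit vector $v\in K$ such that $f(u+tv)\le f(u)-t/C_0$ for all $t\ge0$, where $C_0=2^{O(n^2d\tau)}$.
\end{lemma}

\begin{proposition}\label{prop:polytope}
The minimization claims of Corollary~\ref{cor:alg} hold when $P$ is bounded.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:lift} to a center, and call the resulting point $x^*$. A translation along $\I$ does not change the left-hand side of~\eqref{eq:center}, so $x^*$ is again a center. Since $|\ip{\nabla f(u)}{x^*}|\le\mu\,\dist(x^*,\I)$ for $u\in G$, we have
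\[
 R:=\max\{1,\|x^*\|\}\le2^{O(n^2d\tau)}\big(1+\dist(x^*,\I)\big).
\]
Theorem~\ref{thm:structure} now gives $R^{1/2}\le2^{O(n^3d^4\tau)}$ and $R^{1/(2\cdot d!)}\le2^{O(n^2d^3\tau)}$. This is~\eqref{eq:main}.

If $f$ is quasiconvex and bounded from below on $P$, it has a minimizer $x$ by Lemma~\ref{lem:unbounded}. For $z\in P$ and $z'$ between $x$ and $z$, we have $f(z')\le\max\{f(x),f(z)\}=f(z)$. So $x$ is a center, and the first part applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Compute an integer $R_0=2^{O(n^3d^4\tau)}$ that bounds the norms of the center $x^*$ just constructed and of the points of $G$. Then $x^*$ is a center on $P\cap[-R_0,R_0]^n$, and we apply Proposition~\ref{prop:polytope} to this polytope. In case (ii) we start the construction from a minimizer witnessing star-convexity. That property is also preserved by translation along $\I$.

Now let $f$ be quasiconvex on $P$, but possibly unbounded. Compute a bound $V=2^{\poly(n,d,\tau)}$ for $|f|$ on $[-R_0,R_0]^n$, and set $R_1=R_0+C_0(2V+2)$. Minimize $f$ to accuracy $1$ over the polytope $P\cap[-R_1,R_1]^n$, on which it is quasiconvex and has a center. If $f$ is bounded from below on $P$, the value found is at least $-V$ by Theorem~\ref{thm:main}. Otherwise it is at most $-V-1$ by Lemma~\ref{lem:unbounded}.
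\end{proof}

\subsection{Lifting to a short feasible point: Proof of Lemma~\ref{lem:lift}}

\begin{proof}
By~\eqref{eq:I}, the set $P\cap(x+\I)$ is defined by $Ax'\le b$ and the equations $M_u^1(x')=M_u^1(x)$ for $u\in G$. This system has integer coefficients bounded by $\mu$. Lemma~\ref{lem:hoffman} at the origin, with $L=\R^n$, gives a solution with the stated norm. The segment from $x$ to $x'$ lies in $P$ and has direction in $\I$, so $f$ is constant on it.
\end{proof}

\subsection{Deciding unboundedness: Proof of Lemma~\ref{lem:unbounded}}

\begin{proof}
Choose $x^j\in P$ with $f(x^j)\to\inf_Pf$. By Lemma~\ref{lem:lift}, we may assume that
\[
 \|x^j\|\le C_1\Big(1+\max_{u\in G}|\ip{\nabla f(u)}{x^j}|\Big),\qquad C_1=2^{O(n^2d\tau)}.
\]
As there is no minimizer, $\|x^j\|\to\infty$. Along a subsequence, $x^j/\|x^j\|$ converges to a unit vector $v\in K$, and $|\ip{\nabla f(u)}{v}|\ge1/C_1$ for some $u\in G$.

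Fix $z\in P$. For large $j$ we have $f(x^j)\le f(z)$, so quasiconvexity gives $\ip{\nabla f(z)}{x^j-z}\le0$. In the limit, $\ip{\nabla f(z)}{v}\le0$. Thus $s\mapsto f(u+sv)$ is nonincreasing for $s\ge0$. Markov's inequality on $[0,t]$, evaluated at $0$, gives $1/C_1\le d^2(f(u)-f(u+tv))/t$.
\end{proof}

\subsection{Minimizing over a polytope: Proof of Proposition~\ref{prop:polytope}}

\begin{proof}
We parametrize $\aff(P)$ by a rational affine map, which takes polynomial time~\cite[Chapter~6]{GLS}, and add dummy variables in $[0,1]$ if needed. So we may assume that $P$ is full-dimensional and $n\ge2$. These operations preserve centers, quasiconvexity and star-convexity. We never expand $f$ in the new variables, as that could destroy its sparsity. Its gradient is evaluated by the chain rule.

Compute $\Lambda\ge1$ of polynomial bit size such that $\|x\|\le\Lambda$ and $\|\nabla f(x)\|\le\Lambda$ on $P$, and $\vol(P)\ge1/\Lambda$ (see~\cite[Section~3.1]{GLS}). Set
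\[
 \lambda=\frac1{2n(n+1)},\qquad \kappa=\frac{2n}{\lambda},\qquad \gamma=(d+1)(4nd\kappa)^d,\qquad \delta=\frac{\eps}{\kappa\gamma^n},\qquad \eta=\frac{\delta}{4(n+1)\Lambda^2},
\]
and let $S=\{j/(2nd):0\le j\le2nd\}$. For a univariate $p$ of degree at most $d$ and any $d+1$ distinct points $s_i\in S$, Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
 \max_{|t|\le\kappa}|p(t)|\le\gamma\max_i|p(s_i)|.
\end{equation}
Fix a center $x^*$, witnessing star-convexity in case (ii). We apply Proposition~\ref{prop:GLS} to $Z=x^*+\eta(P-x^*)\subseteq P$, with $\omega=\eta^n/(2\Lambda)<\vol(Z)$.

\emph{The oracle.} Given $E(Q,c)$, compute a rational matrix $T$ with $TT^\top\preceq Q\preceq4TT^\top$. This is done by an $LDL^\top$ factorization, rounding square roots to powers of two. Put $z(y)=c+\lambda Ty$. For all $y\in[-1,1]^n$ and $g\in\R^n$,
\begin{equation}\label{eq:near}
 \ip{g}{z(y)-c}\le\|g\|_Q/(2(n+1)).
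\end{equation}
The oracle uses a finite test set $Y\subseteq[0,1]^n$, specified below.
\begin{enumerate}
\item If a constraint $\ip{a_i}{x}\le b_i$ has $b_i<\ip{a_i}{c}+\|a_i\|_Q/(n+1)$, return $a_i$.
\item Otherwise, if $g=\nabla f(z(y))$ has $\|g\|_Q\ge\delta$ for some $y\in Y$, return $g$.
\item Otherwise, stop and output $c$.
\end{enumerate}
The cut in step 1 is valid as $Z\subseteq P$. If step 1 returns nothing, then $z(y)\in P$ for all $y\in[-1,1]^n$ by~\eqref{eq:near}. The cut in step 2 is then valid because, for $x\in Z$,
\[
 \ip{g}{x-c}=\ip{g}{x-x^*}+\ip{g}{x^*-z(y)}+\ip{g}{z(y)-c}\le2\eta\Lambda^2+0+\frac{\|g\|_Q}{2(n+1)}\le\frac{\|g\|_Q}{n+1}.
\]
Since $\omega<\vol(Z)$, the oracle stops within a polynomial number $J$ of queries.

Consider a query that passes step 1, and let $q(y)=f(z(y))$. As $x^*\in E(Q,c)$, we have $x^*=z(y^*)$ with $\|y^*\|\le2/\lambda$, so $\|y^*\|_1\le\kappa$. If the oracle stops, then $\|\nabla q(y)\|<\delta$ on $Y$. We choose $Y$ so that this implies $q(0)-q(y^*)\le\eps$.

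\emph{The general case.} At each query, let $Y$ consist of $\lceil\log_2(4J)\rceil$ fresh independent uniform points of $S^n$. Among all partial derivatives $p$ of $q$ and all $y^0\in[-\kappa,\kappa]^n$, choose those maximizing $m=|p(y^0)|$. If $m\le\gamma^n\delta$, then $q(0)-q(y^*)\le\kappa m\le\eps$.

Suppose that $m>\gamma^n\delta$. Replace the coordinates of $y^0$ one at a time by uniform elements of $S$. By~\eqref{eq:lagrange}, at each replacement at most $d$ choices decrease $|p|$ by more than a factor $\gamma$. So a uniform $y\in S^n$ has $|p(y)|\ge m/\gamma^n>\delta$ with probability at least $1-nd/|S|\ge1/2$. The oracle thus stops at this query with probability at most $1/(4J)$. A union bound over the queries finishes this case.

\emph{Case (i).} Take $Y=\{se_i:s\in S,\ 1\le i\le n\}$. By~\eqref{eq:lagrange}, $|\partial_iq(te_i)|\le\gamma\delta$ for $|t|\le1$. So $q(\pm e_i)\le q(0)+\gamma\delta$, and by quasiconvexity the same bound holds on the unit $\ell_1$-ball. Let $p(t)=q(-ty^*/\kappa)-q(0)$. For $t\in[0,1]$, the origin lies between the center $y^*$ and $-ty^*/\kappa$. Hence $0\le p\le\gamma\delta$ on $[0,1]$. Applying~\eqref{eq:lagrange} again gives $q(0)-q(y^*)=-p(-\kappa)\le\gamma^2\delta\le\eps$.

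\emph{Case (ii).} Take $Y=\{0\}$. Then $q(0)-q(y^*)\le-\ip{\nabla q(0)}{y^*}\le\kappa\delta\le\eps$.

\emph{Case (iii).} Take $Y=\{\alpha/d:\alpha\in\Z_{\ge0}^n,\ \sum_i\alpha_i\le d\}$, which has $\binom{n+d}{d}\le\gamma$ points. With $y_0=1-\sum_{i\ge1}y_i$ and $\alpha_0=d-\sum_{i\ge1}\alpha_i$, the Lagrange basis of $Y$ for degree $d$ consists of the polynomials
\[
 \prod_{i=0}^n\ \prod_{j=0}^{\alpha_i-1}\frac{dy_i-j}{\alpha_i-j}.
\]
They are at most $(3d\kappa)^d\le\gamma$ in absolute value for $\|y\|_1\le\kappa$. So all partial derivatives of $q$ are bounded by $\gamma^2\delta$ there, and $q(0)-q(y^*)\le\kappa\gamma^2\delta\le\eps$.
\end{proof}

\appendix

\section{Optimal bounds for convex polynomials}

We prove the upper bounds of Theorem~\ref{thm:sharp} here. The lower bounds are Examples~\ref{ex:global} and~\ref{ex:local}.

\begin{lemma}\label{lem:convex}
Suppose that $f$ is convex on a convex set containing $P$ and $[0,d]^n$, and attains its minimum on $P$. Let $U=\{0,\dots,d\}^n$. Let $\beta\ge nd$ bound the absolute values of the entries of $A$, $b$, $f(u)$, $\nabla f(u)$ and $\nabla^2f(u)$ for $u\in U$. Then, for any $x^0\in P$, the minimizer $x^*$ of least norm satisfies $\|x^*\|\le\beta^{O(n)}(1+|f(x^0)|)$.
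\end{lemma}

\begin{proof}
Let $R=\max\{1,\|x^*\|\}$ and $V=|f(x^0)|$. For $u\in U$, put $Q_u=\nabla^2f(u)\succeq0$ and
\[
 \varphi(t)=f(u+t(x^*-u))-f(u)-t\ip{\nabla f(u)}{x^*-u}.
\]
This polynomial is convex on $[0,1]$, with $\varphi(0)=\varphi'(0)=0$ and $\varphi(1)\le\beta^{O(1)}(R+V)$. Two applications of Markov's inequality give
\[
 \ip{x^*-u}{Q_u(x^*-u)}=\varphi''(0)\le d^4\varphi(1),
\]
a variant of~\cite[Lemma~5]{ACZ}. As $\|Q_uv\|^2\le\|Q_u\|\ip{v}{Q_uv}$, we get $\|Q_ux^*\|\le\beta^{O(1)}\sqrt{R+V}$.

Let $N=\bigcap_{u\in U}\ker Q_u$ and $c=\nabla f(0)$. For $v\in N$, the polynomial vector $\nabla^2f(x)v$ vanishes on $U$, and hence everywhere. Thus $f(x+v)=f(x)+\ip{c}{v}$ for all $x$. By Lemma~\ref{lem:hoffman}, there is $y\in K\cap N$ with $\|x^*-y\|\le\beta^{O(n)}\sqrt{R+V}$. Since $f$ is bounded from below on $P$, we have $\ip{c}{y}\ge0$. Together with convexity, this gives
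\[
 -\beta^{O(n)}\sqrt{R+V}\le\ip{c}{x^*}\le f(x^*)-f(0)\le V+\beta.
\]
Every $x\in P$ with $\ip{c}{x}=\ip{c}{x^*}$ and $Q_ux=Q_ux^*$ for all $u\in U$ is a minimizer. Lemma~\ref{lem:hoffman} at the origin therefore shows that $R\le\beta^{O(n)}(\sqrt{R+V}+V)$, which implies the claim.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:sharp}]
A minimizer exists by Theorem~\ref{thm:main}. Let $\pi$ and $D$ be as in Lemma~\ref{lem:grid}. For (a), apply Lemma~\ref{lem:convex} with $\beta=2^{O(d\tau)}$ and $x^0=\pi(0)$, for which $|f(x^0)|\le2^{O(nd\tau)}$.

For (b), we may assume that $r=\dim P\ge1$. The integer polynomial $D^d(f\circ\pi)$ is convex on $\pi^{-1}(P)=\{ABy\le Db-Ap\}\supseteq[0,d]^r$. Apply Lemma~\ref{lem:convex} to it with $\beta=2^{O(nd\tau)}$ and $x^0=0$, and map the minimizer back by $\pi$.
\end{proof}

\section{Programs with large minimizers}

\begin{example}[Convex on $\R^n$]\label{ex:global}
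Let $g(s,y)=2(s^2+y^2)^2-s^3y\ge0$. The Hessian of the first term has eigenvalues at least $8(s^2+y^2)$, and that of $s^3y$ has norm at most $6(s^2+y^2)$. So $g$ is convex. Moreover, $\partial_sg=s(8s^2+8y^2-3sy)\ge0$ for $s\ge0$. Hence $g(x^e,y)$ is convex on $\R^2$ for every even $e\ge2$. For fixed $s>0$, the minimum over $y$ is attained at $y=\theta s$, where $8\theta(1+\theta^2)=1$. In particular, $\theta>1/9$.

For $n\ge2$ and $d\ge8$, take $e=2\lfloor d/8\rfloor$ and minimize $g(x_{n-1}^e,y)$ subject to
\[
 x_1\ge2^\tau,\qquad x_{i+1}\ge2^\tau x_i\quad(1\le i\le n-2).
\]
Every minimizer has $y\ge2^{(n-1)e\tau}/9=2^{\Omega(nd\tau)}$. The objective has only four monomials, so no effective solution bound holds if exponents are written in binary.
\end{example}

\begin{example}[Convex on $P$]\label{ex:local}
For $n,d\ge4$, let $k=\lfloor n/2\rfloor$ and $e=\lfloor d/2\rfloor-1$. Minimize
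\[
 \sum_{i=1}^{k-1}(y_{i+1}-x_k^ey_i)^2\quad\text{subject to}\quad y_1=1,\quad x_1=2^\tau,\quad x_{i+1}=2^\tau x_i\ \ (1\le i<k).
\]
On the feasible region, $x_k=2^{k\tau}$ is constant, so the objective is a convex quadratic there. Its minimum is zero, and every minimizer has $y_k=2^{k(k-1)e\tau}=2^{\Omega(n^2d\tau)}$.
\end{example}

\begin{example}[One bend]\label{ex:bend}
On the box $X=[0,1/8]^n$, consider
\[
 g(x)=(x_1-1/8)^2+\sum_{i=1}^{n-1}(x_{i+1}-x_i^2)^2+x_n^2.
\]
Its Hessian has diagonal entries at least $3/2$ on $X$, and the off-diagonal entries in each row have absolute sum at most $1$. So $g$ is convex on $X$. It has no zero. Setting $x_1=1/8$ and $x_{i+1}=x_i^2$ shows that $\gamma=\min_Xg$ satisfies $0<\gamma\le8^{-2^n}$.

Let $f(x,y)=64g(x)y^2-y$ on $P=X\times[0,\infty)$. This sextic has bounded integer coefficients, and on $P$ it is convex in $x$ and in $y$ separately. From any feasible point, first move $x$ straight to the minimizer of $g$, and then move $y$ to $1/(128\gamma)$. The objective is nonincreasing along both segments and ends at its minimum $-1/(256\gamma)$. Since $f\ge-y$, every feasible point whose value is within $1$ of the minimum has $y\ge8^{2^n}/256-1$.
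\end{example}

\end{document}
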